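\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\hP}{\hat\Pi}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\med}{med}

\begin{document}
\title{Matrix completion at the minimax rate, without tuning and with only two moments of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe $n$ noisy entries of an $m_1\times m_2$ matrix of rank $r$ whose entries are bounded by $a$. The noise is only assumed to be centred with variance at most $\sigma^2$, and $\sigma$, $a$ and $r$ are all unknown. Under uniform sampling, we show that an estimator with no tuning parameter, computed with one singular value decomposition, has mean squared error $O\big((\sigma^2+a^2)\,r(m_1+m_2)/n\big)$. There is no logarithmic factor and no condition on the sample size, the shape or the spikiness of the matrix. A second estimator, which is not computationally efficient, attains the same rate in prediction norm under every unknown sampling distribution, and in trace regression with any bounded design. Lower bounds show that the dependence on all the parameters is optimal.
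\end{abstract}

\section{Introduction}
This paper is about the estimation of a large low-rank matrix from noisy observations when almost nothing is known about the noise. The main example is matrix completion, where each observation is one entry of the matrix and most entries are never seen. The usual procedures need a regularization parameter that depends on the noise level $\sigma$, a bound $a$ on the entries, and light tails. In applications none of these is easy to certify.

Ga\"iffas and Klopp \cite{GK} dispensed with the knowledge of $\sigma$ by taking a square root in the criterion of Koltchinskii, Lounici and Tsybakov \cite{KLT}. Their estimator attains the rate
\begin{equation}\label{rate}
(\sigma^2+a^2)\,\frac{r(m_1+m_2)}{n}
\end{equation}
up to a factor $\log(m_1+m_2)$. It requires sub-Gaussian noise, the knowledge of $a$, a restricted range of $n$, and a trade-off between the rank and the spikiness of the matrix. Klopp \cite{K14} removed the trade-off and allowed non-uniform sampling. Liu and Weng \cite{LW} then removed the logarithm, still for sub-Gaussian noise and known $a$, under a stronger condition on $n$.

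We prove that none of these restrictions is needed. Our first estimator deletes at most $4(m_1+m_2)$ observations by a greedy rule, takes a singular value decomposition, and rescales the singular values on the other half of the sample. It attains \eqref{rate} for all $n$ and all noise of finite variance. The reason is a spectral norm inequality that holds simultaneously for \emph{all} sets of deleted observations. Because of it, we only have to fix how many observations are deleted, and no threshold has to be chosen.

We then ask whether \eqref{rate} depends on the sampling distribution at all, and show that it does not. The main tool is a bound on the Gaussian width of the image of the low-rank matrices under an arbitrary linear map. The resulting estimator searches over nets, and we do not know whether its guarantee can be achieved in polynomial time.

\subsection{Layout of the paper}
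Section \ref{completion} treats uniform sampling. It contains the main result, Theorem \ref{main}, and the lower bounds, Theorem \ref{lower}. Section \ref{general} treats arbitrary designs, with Theorem \ref{free} as its result. Each section ends with a comparison with earlier work. The longer proofs are in the Appendix.

\subsection{Notation}
We write $\langle A,B\rangle=\mathrm{tr}(A^TB)$. As in \cite{GK}, $\|A\|_2$ is the Frobenius norm, $\|A\|_\infty$ is the operator norm and $\|A\|_{\sup}$ is the largest absolute value of an entry.
\begin{itemize}
\item We assume $m_1,m_2\ge2$ and set $m=m_1+m_2$, $N=m_1m_2$.
\item $\cA(r,a)=\{A\in\bR^{m_1\times m_2}:\rank A\le r,\ \|A\|_{\sup}\le a\}$.
\item If the random matrix $X$ has law $\Pi$, then $\|A\|_\Pi^2=\bE\langle A,X\rangle^2$.
\item $C$ and $c$ are positive numerical constants, which may change from line to line.
\item $\|Z\|_{L^p}=(\bE|Z|^p)^{1/p}$. For $p\ge1$, integration of the tail gives
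\begin{equation}\label{tail}
\bP(Z>x)\le (v/x)^{2p}\ \text{ for all }x>0\quad\Longrightarrow\quad\|Z_+\|_{L^p}\le2v .
\end{equation}
\item Ties and other free choices are resolved by a fixed measurable rule.
\end{itemize}

\section{Matrix Completion}\label{completion}
We observe i.i.d.\ pairs $(X_i,Y_i)$, $i=1,\dots,n$, such that
\begin{equation}\label{model}
Y_i=\langle A_0,X_i\rangle+\xi_i,\qquad \bE(\xi_i\mid X_i)=0,\qquad \bE(\xi_i^2\mid X_i)\le\sigma^2 .
\end{equation}
The law of the noise may depend on $X_i$. Let $a>0$ satisfy $\|A_0\|_{\sup}\le a$ and put
\[
s^2=\sigma^2+a^2,
\]
so that $\bE(Y_i^2\mid X_i)\le s^2$. In this section $X_i=e_{j_i}e_{k_i}^T$, where the cell $(j_i,k_i)$ is uniformly distributed. Thus $\|A\|_\Pi^2=\|A\|_2^2/N$.

Given an odd integer $J$, we split the sample as follows. The \emph{first part} consists of the first $n_1=\lceil n/2\rceil$ observations. From the others we form $J$ disjoint \emph{groups} of size $h=\lfloor n/(2J)\rfloor$. If $n<2J$, the estimator is $0$. Otherwise $h\ge n/(4J)$. In this section $J=2\lceil2\log m\rceil+1$, and the estimator is built in three steps.

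\smallskip\noindent\textbf{Trimming.} Start with the first part and repeat the following $2m$ times, stopping if no observation is left: find the row in which the sum of the remaining $Y_i^2$ is largest, and delete from it a remaining observation with the largest $|Y_i|$. Do the same for columns, starting again from the whole first part. Let $\hat I$ be the set of indices that survive both passes, and set
\[
\tilde A=\frac N{n_1}\sum_{i\in\hat I}Y_iX_i .
\]

\noindent\textbf{Decomposition.} Let $\tilde A_k$ be the sum of the $k$ leading terms of the singular value decomposition of $\tilde A$, with $\tilde A_0=0$ and $\tilde A_k=\tilde A$ for $k\ge\rank\tilde A$. Normalize the non-zero matrices among $\tilde A_{2^l-1}-\tilde A_{2^{l-1}-1}$, $l\ge1$, in Frobenius norm. This gives orthonormal matrices $Q_1,\dots,Q_L$ with $L\le\log_2m$.

\smallskip\noindent\textbf{Refitting.} Let $\hat\theta_l$ be the median of the $J$ group averages of $NY_i\langle Q_l,X_i\rangle$. Our estimator is
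\begin{equation}\label{est}
\hat A=\sum_{l=1}^L\hat\theta_lQ_l .
\end{equation}

It depends only on the data and the dimensions. Trimming before a spectral step goes back to \cite{FO,KMO}, where entire rows and columns are removed according to their number of observations. The last step is linear aggregation \cite{Nem}, with medians of means in place of means.

We start with a deterministic oracle inequality. Set
\[
\Delta=\|\tilde A-A_0\|_\infty,\qquad \Delta'=\Big(\sum_{l=1}^L\big(\hat\theta_l-\langle A_0,Q_l\rangle\big)^2\Big)^{1/2}.
\]
\begin{Theorem}\label{oracle}
If $n\ge 2J$, then for every matrix $A$,
\[
\|\hat A-A_0\|_2\le\|A-A_0\|_2+4\sqrt{\rank A}\;\Delta+\Delta' .
\]
\end{Theorem}
\begin{proof}
Choose $k=2^l-1$, $l\ge0$, with $\rank A\le k\le2\rank A$. Expanding $\|\tilde A_k-\tilde A\|_2^2\le\|A-\tilde A\|_2^2$ gives
\[
\|\tilde A_k-A_0\|_2^2-\|A-A_0\|_2^2\le2\langle\tilde A-A_0,\tilde A_k-A\rangle
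\le2\sqrt{2k}\,\Delta\big(\|\tilde A_k-A_0\|_2+\|A-A_0\|_2\big).
\]
Hence $\|\tilde A_k-A_0\|_2\le\|A-A_0\|_2+4\sqrt{\rank A}\,\Delta$. The span of the $Q_l$ contains $\tilde A_k$, and $\hat A$ is at distance $\Delta'$ from the orthogonal projection of $A_0$ on this span.
\end{proof}

The next two lemmas control $\Delta$. They concern i.i.d.\ pairs $(X_i,W_i)$, $i\le n$, with $X_i=e_{j_i}e_{k_i}^T$ and $W_i$ real, normalized so that
\begin{equation}\label{var}
n\,\bE\big(W_1^2\,\one\{X_1=e_je_k^T\}\big)\le1/m\qquad\text{for all }j,k .
\end{equation}
For $I\subset\{1,\dots,n\}$, let $\cE(I)$ be the largest of the $m$ row and column sums $\sum_{i\in I,\,j_i=j}W_i^2$ and $\sum_{i\in I,\,k_i=k}W_i^2$.

\begin{lemma}\label{deletion}
Assume \eqref{var} and let $t\ge1$. With probability at least $1-m^{-t}$, for all $I\subset\{1,\dots,n\}$,
\[
\Big\|\sum_{i\in I}W_iX_i-n\,\bE(W_1X_1)\Big\|_\infty\le C\Big(t+\cE(I)+\frac{n-|I|}m\Big).
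\]
\end{lemma}

\begin{lemma}\label{greedy}
Assume \eqref{var}, and let $\hat I$ be the result of trimming $(X_i,W_i)_{i\le n}$. Then $n-|\hat I|\le4m$ and $\bP(\cE(\hat I)>x)\le2(4e/x)^{2m}$ for all $x>0$.
\end{lemma}

The proofs are in Appendices \ref{pdeletion} and \ref{pgreedy}. Lemma \ref{deletion} is related to the regularization theorems of \cite{FO,LLV} for sparse random graphs, and of \cite{RV,JSS} for matrices with i.i.d.\ entries of finite variance. Those results modify a small set of rows and columns or a small submatrix, whereas here the deleted set is arbitrary. Our proof follows the division into light and heavy couples of Kahn and Szemer\'edi \cite{FKS}.

For $\Delta'$ we use the standard property of the median.
\begin{lemma}\label{median}
Let $J\ge5$ be odd and let $Z_1,\dots,Z_J$ be independent with $\bE(Z_g)_+\le v$. Then $\|(\med_gZ_g)_+\|_{L^{J/4}}\le8v$. In particular, if instead $\bE Z_g^2\le v$, then $\|(\med_gZ_g)^2\|_{L^{J/4}}\le8v$.
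\end{lemma}
\begin{proof}
If the median exceeds $x>0$, so do more than half of the $Z_g$. By Markov's inequality and a union bound, this has probability at most $(4v/x)^{J/2}$. Apply \eqref{tail}. For the second claim use $(\med_g Z_g)^2\le\med_g Z_g^2$.
\end{proof}

\begin{Theorem}\label{main}
Assume \eqref{model} with uniform sampling, and let $p=2\log m$. For all $n\ge1$, the estimator \eqref{est} satisfies
\begin{equation}\label{mainoracle}
\frac{\big(\bE\|\hat A-A_0\|_2^p\big)^{1/p}}{\sqrt{m_1m_2}}\le\inf_A\bigg\{\frac{\|A-A_0\|_2}{\sqrt{m_1m_2}}+Cs\sqrt{\frac{m\rank A+\log^2m}n}\bigg\}.
\end{equation}
In particular, for all $r\ge1$ and $A_0\in\cA(r,a)$,
\begin{equation}\label{mainrate}
\bE\,\frac{\|\hat A-A_0\|_2^2}{m_1m_2}\le C(\sigma^2+a^2)\frac{r(m_1+m_2)}n .
\end{equation}
For every $t>0$, with probability at least $1-m^{-t}$, the error $\|\hat A-A_0\|_2^2/(m_1m_2)$ is at most $e^t$ times the right-hand side of \eqref{mainrate}.
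\end{Theorem}
\begin{proof}
If $n<2J$, then $\|\hat A-A_0\|_2^2/N\le a^2\le Cs^2\log(m)/n$ and \eqref{mainoracle} holds. Let $n\ge2J$.

Put $\tau=s\sqrt{Nm/n_1}$ and $W_i=NY_i/(n_1\tau)$. Then \eqref{var} holds for the first part of the sample, and $n_1\bE(W_1X_1)=A_0/\tau$. Trimming is not affected by this rescaling. Lemma \ref{deletion} therefore gives $\Delta\le C\tau(T+\cE(\hat I)+4)$, for a random variable $T\ge0$ with $\bP(T>t)\le e^{-pt/2}$ for $t\ge1$. This implies $\|T\|_{L^p}\le C$. As $p\le m$, Lemma \ref{greedy} and \eqref{tail} give $\|\cE(\hat I)\|_{L^p}\le C$. Thus
\begin{equation}\label{spectral}
\big(\bE\|\tilde A-A_0\|_\infty^p\big)^{1/p}\le Cs\sqrt{Nm/n}.
\end{equation}

Given the first part, a group average of $NY_i\langle Q_l,X_i\rangle$ has mean $\langle A_0,Q_l\rangle$ and variance at most $Ns^2/h$. Since $1\le p/2\le J/4$, Lemma \ref{median} yields
\[
\|\Delta'\|_{L^p}^2\le8\log_2(m)\,Ns^2/h\le CNs^2\log^2(m)/n .
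\]
Now \eqref{mainoracle} follows from Theorem \ref{oracle}. For the other claims take $A=A_0$, and use $\log^2m\le m$, $p\ge2$ and Markov's inequality.
\end{proof}

The bound \eqref{spectral} involves no assumption on the rank. Note also that Theorem \ref{main} extends to known sampling probabilities $\pi_{jk}\ge1/(\mu N)$. It suffices to replace $NY_i$ by $Y_i/\pi_{j_ik_i}$ throughout, including in the trimming, and $s^2$ by $\mu s^2$.

The lower bound of \cite{KLT} involves $\min(\sigma,a)^2$. The following variant of their block construction, proved in Appendix \ref{plower}, shows that the factor $\sigma^2+a^2$ is the correct one.

\begin{Theorem}\label{lower}
Let the noise be $N(0,\sigma^2)$ with $\sigma\ge0$, independent of the design. Let $n\ge2$ and $1\le r\le\min(m_1,m_2)$. The bound
\[
\inf_{\bar A}\ \sup_{A_0\in\cA(r,a)}\bE\|\bar A-A_0\|_\Pi^2\ge c\min\Big\{a^2,\ (\sigma^2+a^2)\frac{rm}n\Big\},
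\]
where the infimum is over all estimators, holds
\begin{itemize}
\item[(i)] for the uniform distribution $\Pi$ on the cells, if $n\le m_1m_2$ or $\sigma\ge a$;
\item[(ii)] for some distribution $\Pi$ on the cells, in all cases.
\end{itemize}
\end{Theorem}

The zero estimator has risk at most $a^2$. Hence Theorems \ref{main} and \ref{lower} determine the minimax risk up to a numerical constant in the whole completion regime $n\le m_1m_2$. Whenever this risk is of smaller order than $a^2$, nothing is lost by not knowing $\sigma$, $a$ and $r$, or by allowing heavy tails. We do not claim optimality under uniform sampling when both $n\gg m_1m_2$ and $\sigma\ll a$.

We now compare Theorem \ref{main} with earlier results. Theorem 2 of \cite{GK} bounds the error by $Cs^2rm\log(m)/n$ with high probability. It assumes i.i.d.\ sub-Gaussian noise, a known $a$, and
\[
8\min(m_1,m_2)\log^2m<n\le\frac N4,\qquad r\,\frac{a^2N}{\|A_0\|_2^2}\,\log m\le c\min(m_1,m_2).
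\]
It is suggested there that the last condition may be the cost of an unknown variance. Theorem \ref{main} removes the logarithm and all these hypotheses.

The closest results are those of Liu and Weng \cite{LW}, who also allow moderately non-uniform sampling. For unknown variance they obtain \eqref{rate} with sub-Gaussian noise, a known $a$, and $n$ at least of order $\min(m_1,m_2)\log^5m$. For noise with only two moments, their tuning depends on $\max(\sigma,a)$ and $n$ must be at least of order $\min(m_1,m_2)\log^4m$. In addition, either the noise must be symmetric or the aspect ratio must be at least $\log^4m$. For square matrices of bounded rank, Theorem \ref{main} gives the optimal rate down to $n$ of order $m$, with no symmetry and no tuning.

Bounds without a logarithm were obtained earlier for sampling without replacement, in \cite{KMO} for known rank and sub-Gaussian noise, and in \cite{K15} for bounded noise and entries with known bounds. Minsker \cite{Min} allows noise with two moments and keeps the logarithm. The tuning-free guarantee of Yang and Ma \cite{YM} scales with $\sigma^2$ alone, but it needs incoherence and depends on the condition number. By Theorem \ref{lower}, such a guarantee is impossible on $\cA(r,a)$.

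\section{Arbitrary Sampling and Trace Regression}\label{general}
We keep the model \eqref{model}, but now $X_i$ has an \emph{arbitrary unknown} law $\Pi$ on a known bounded set $\mathcal X\subset\bR^{m_1\times m_2}$. We put $\|A\|_{\sup}=\sup_{X\in\mathcal X}|\langle A,X\rangle|$ and define $\cA(r,a)$ and $s$ accordingly. For $\mathcal X=\{e_je_k^T\}$ this is matrix completion, and the notation is unchanged.

The following lemma replaces all assumptions on the design.

\begin{lemma}\label{width}
Let $Z_1,\dots,Z_n$ be any $m_1\times m_2$ matrices, let $\gamma_i$ be independent $N(0,1)$ variables, and let $r\ge1$. Set
\[
\Lambda=\sup\Big\{\sum_{i}\gamma_i\langle H,Z_i\rangle:\ \rank H\le r,\ \sum_i\langle H,Z_i\rangle^2\le1\Big\}.
\]
Then $\|\Lambda\|_{L^{2k}}\le4\sqrt k$ for all integers $k\ge rm$. With Rademacher variables in place of the $\gamma_i$, the bound holds with $6\sqrt k$.
\end{lemma}

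General covering bounds for polynomial images \cite{ZK} would give an extra logarithm of the ambient dimension. The proof, in Appendix \ref{pwidth}, avoids coverings. It compares a supremum with a high moment through the dimension of a span of tensor powers, an idea used by Barvinok \cite{Bar} for functions on group orbits.

Split the sample as in Section \ref{completion}, now with $J=8m+1$. Let $\hP$ be the empirical law of $X_1,\dots,X_{n_1}$ and put $\epsilon_r=\sqrt{rm/n_1}$. A number is called \emph{dyadic} if it belongs to $2^{\mathbb Z}$. Let $\phi(x)=\max(-1,\min(x,1))$. The estimator again has three steps.

\smallskip\noindent\textbf{Testing.} Fix $r$ and a dyadic $b$, and let $\delta=b\epsilon_r$. Go through a fixed dense sequence of $\cA(r,b)$, and keep each matrix whose $\|\cdot\|_{\hP}$-distance to all those already kept exceeds $\delta$. This gives a finite $\delta$-net $\mathcal N$ of $\cA(r,b)$. For $F,G\in\mathcal N$ put
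\[
\Psi(F,G)=\sum_{i\le n_1}\phi\bigg(\frac{\langle G-F,X_i\rangle\,\big(Y_i-\frac12\langle F+G,X_i\rangle\big)}{8b^2}\bigg).
\]
Call $F\in\mathcal N$ \emph{admissible} if $\Psi(F,G)<0$ for all $G\in\mathcal N$ with $\|G-F\|_{\hP}\ge16\delta$. Let $F_{r,b}$ be an admissible matrix, or $0$ if there is none.

\smallskip\noindent\textbf{Choice of the scale.} Let $\hat b$ be the infimum of the dyadic $b$ such that
\[
\|F_{r,2b'}-F_{r,b'}\|_{\hP}\le51\,b'\epsilon_r\quad\text{for all dyadic }b'\ge b .
\]
Set $F_r=F_{r,\hat b}$ if $0<\hat b<\infty$, and $F_r=0$ otherwise.

\smallskip\noindent\textbf{Choice of the rank.} For $1\le k,l\le\min(m_1,m_2)$, let $T_{kl}$ be the median of the $J$ group averages of $(Y_i-\langle F_k,X_i\rangle)^2-(Y_i-\langle F_l,X_i\rangle)^2$. The estimator is $\check A=F_{\hat k}$, where $\hat k$ minimizes
\[
\Gamma_k=\max_lT_{kl}+\|F_k\|_{\sup}^2/h .
\]

These steps are versions of estimation by robust tests, due to Le Cam and Birg\'e (see \cite{Bir}), of Lepski's method \cite{Lep}, and of median-of-means tournaments \cite{LM}. The next two lemmas are proved in Appendices \ref{pscale} and \ref{prank}.

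\begin{lemma}\label{scale}
If $r\ge1$ and $A_0\in\cA(r,a)$, then $\big\|\,\|F_r-A_0\|_\Pi+\epsilon_r\|F_r\|_{\sup}\big\|_{L^m}\le Cs\epsilon_r$.
\end{lemma}

\begin{lemma}\label{select}
Let $n\ge2J$ and $1\le r\le\min(m_1,m_2)$. Conditionally on the first part of the sample,
\[
\big\|\,\|\check A-A_0\|_\Pi\big\|_{L^m}\le C\Big(\|F_r-A_0\|_\Pi+\frac{s+\|F_r\|_{\sup}}{\sqrt h}\Big).
\]
\end{lemma}

\begin{Theorem}\label{free}
Assume \eqref{model}. For every law $\Pi$ on $\mathcal X$, all $n,r\ge1$ and all $A_0\in\cA(r,a)$, the bound
\[
\|\check A-A_0\|_\Pi^2\le C(\sigma^2+a^2)\frac{r(m_1+m_2)}n
\]
holds in expectation, and also with probability at least $1-e^{-(m_1+m_2)}$. The estimator $\check A$ does not depend on $\Pi$, $\sigma$, $a$ or $r$.
\end{Theorem}
\begin{proof}
We may assume $r\le\min(m_1,m_2)$. If $n<2J$, then $\check A=0$ and $\|A_0\|_\Pi^2\le a^2\le Cs^2m/n$. Otherwise $h^{-1/2}\le C\epsilon_r$, and Lemmas \ref{scale} and \ref{select} bound the $L^m$ norm of $\|\check A-A_0\|_\Pi$ by $Cs\epsilon_r$. Both claims follow, the second by Markov's inequality.
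\end{proof}

By Theorem \ref{lower}(ii), this rate is optimal over all sampling distributions, for every $n$ at which it is below the trivial bound $a^2$.

Let us compare with what is known for non-uniform designs. If all cells have probability at least $1/(\mu N)$, Theorem \ref{free} gives $\|\check A-A_0\|_2^2/N\le C\mu s^2rm/n$. The bounds of \cite{K14,LW} have $\mu^2$ in place of $\mu$, and they need upper bounds on the row and column probabilities. On the other hand, their estimators solve convex programs, which ours does not. Mai and Alquier \cite{MA} treat general sampling distributions with a logarithmic loss. Law, Ritov, Zhang and Zhu \cite{LRZZ} obtain a nearly optimal in-sample bound for rank-constrained least squares with an arbitrary design. Li and Neykov \cite{LN} study minimax rates in regression with heavy-tailed noise, including trace regression with a Gaussian design.

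\appendix
\section{Proof of Lemma \ref{deletion}}\label{pdeletion}
Take $1/4$-nets of the unit spheres of $\bR^{m_1}$ and $\bR^{m_2}$, with at most $9^m$ pairs $(u,v)$ in total. Every matrix $B$ satisfies $\|B\|_\infty\le2\max u^TBv$, the maximum being over these pairs. For such a pair put $g_i=mW_iu_{j_i}v_{k_i}$ and $g_i'=g_i\one\{|g_i|\le1\}$. Then
\begin{equation}\label{split}
m\,u^T\Big(\sum_{i\in I}W_iX_i-n\bE(W_1X_1)\Big)v\le\Big(\sum_{i\le n}g_i'-n\bE g_1\Big)+(n-|I|)+\sum_{i\in I}|g_i|\one\{|g_i|>1\}.
\end{equation}

\noindent\textbf{Light terms.} By \eqref{var}, $n\bE g_1^2\le m$. We have $e^x\le1+x+x^2$ for $|x|\le1$, and $x+x^2\ge0$ for $|x|>1$. Hence $\bE e^{g_1'}\le1+\bE g_1+\bE g_1^2$. So the first term on the right of \eqref{split} exceeds $(4+t)m$ with probability at most $e^{-(3+t)m}$. The probability that this happens for some pair is at most $9^me^{-(3+t)m}\le m^{-t}/2$.

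\smallskip\noindent\textbf{Heavy terms.} Let $\mathcal Z$ be the set of vectors $z=(x_1,\dots,x_{m_1},y_1,\dots,y_{m_2})$ with coordinates in $\{1,2,4,\dots\}$ and $\sum_\nu z_\nu^2\le9m$. Round the numbers $\sqrt m|u_j|$ and $\sqrt m|v_k|$ up to $\{1,2,4,\dots\}$. The result lies in $\mathcal Z$, because $x_j^2\le1+4mu_j^2$ and $y_k^2\le1+4mv_k^2$. Put
\[
G_i=|W_i|x_{j_i}y_{k_i}\ge|g_i|,\qquad q_i=\min(x_{j_i},y_{k_i}).
\]
If $G_i>q_i^2$, then $G_i\le G_i^2/q_i^2\le W_i^2(x_{j_i}^2+y_{k_i}^2)$. The sum of these terms over $i\in I$ is at most $9m\,\cE(I)$. Therefore
\begin{equation}\label{heavy}
\sum_{i\in I}|g_i|\one\{|g_i|>1\}\le9m\,\cE(I)+\sum_qS_q(z),\qquad S_q(z)=\sum_{i\le n}G_i\one\{q_i=q,\ 1<G_i\le q^2\},
\end{equation}
where $q$ runs over the powers of two in $[2,3\sqrt m]$. The sums $S_q(z)$ do not involve $I$. We bound them uniformly over $\mathcal Z$.

Let $\lambda_q=q^{-2}\log(q^2)\le1/e$. The inequality $e^{\lambda_qG}\le2G$ holds at $G=1$ and $G=q^2$, hence on $[1,q^2]$ by convexity. On this interval, $e^{\lambda_qG}-1\le\lambda_qGe^{\lambda_qG}\le2\lambda_qG^2$. By independence and \eqref{var},
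\[
\bE\exp\big\{\lambda_q\big(S_q(z)-2V_q(z)\big)\big\}\le1,\qquad\text{where}\quad V_q(z)=\frac1m\sum_{(j,k):\,\min(x_j,y_k)=q}x_j^2y_k^2 .
\]
Both $S_q(z)$ and $V_q(z)$ depend on $z$ only through the pattern $(z_\nu\one\{z_\nu\ge q\})_{\nu\le m}$. Give this pattern the weight $\prod_{\nu:z_\nu\ge q}z_\nu^{-4}$. The total weight of all patterns is at most $(1+2q^{-4})^m\le\exp(2mq^{-4})$. We apply Markov's inequality to the weighted sum of the above exponentials. With probability at least $1-m^{-t-2}$, for all $z\in\mathcal Z$,
\begin{equation}\label{level}
S_q(z)\le2V_q(z)+\lambda_q^{-1}\Big((t+2)\log m+2mq^{-4}+4\sum_{\nu:\,z_\nu\ge q}\log z_\nu\Big).
\end{equation}
There are at most $m$ values of $q$, so \eqref{level} holds for all of them with probability at least $1-m^{-t}/2$.

It remains to sum over $q$. First, $\sum_qV_q(z)\le m^{-1}(\sum_jx_j^2)(\sum_ky_k^2)\le21m$. Next, $\lambda_{2q}^{-1}\ge2\lambda_q^{-1}$, which implies $\sum_{q\le Q}\lambda_q^{-1}\le Q^2/\log Q$ for all $Q\ge2$. Taking $Q=3\sqrt m$ and $Q=z_\nu$ gives
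\[
\sum_q\lambda_q^{-1}\le\frac{18m}{\log m},\qquad \sum_q\lambda_q^{-1}\sum_{\nu:\,z_\nu\ge q}\log z_\nu\le\sum_\nu z_\nu^2\le9m .
\]
Finally, $\sum_q2\lambda_q^{-1}q^{-4}\le1$. Thus $\sum_qS_q(z)\le Ctm$ for all $z\in\mathcal Z$. Together with \eqref{split} and \eqref{heavy}, this proves the lemma.\qed

\section{Proof of Lemma \ref{greedy}}\label{pgreedy}
The bound on $n-|\hat I|$ is clear, and we may assume $x>1$. Put $K=2m$. Suppose that after the row pass some row has a sum of squares larger than $x$. Then all $K$ deletions took place, each in a row whose current sum exceeded $x$. Let $d_j$ be the number of deletions in row $j$, so that $\sum_jd_j=K$. We claim that
\begin{equation}\label{witness}
\sum_{i:\,j_i=j}\min(d_jW_i^2/x,\,1)\ge d_j\qquad\text{for all }j .
\end{equation}
Let $d_j\ge1$. If the $d_j$ largest values of $W_i^2$ in the row are all at least $x/d_j$, they already give \eqref{witness}. Otherwise, all values present in the row just before its last deletion are below $x/d_j$. Their sum exceeds $x$, which again gives \eqref{witness}.

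Now fix non-negative integers $d_j$ with sum $K$. The variables $\min(d_{j_i}W_i^2/x,1)$, $i\le n$, are independent and lie in $[0,1]$. By \eqref{var}, their means sum to at most $K/x$. By Chernoff's bound, their sum reaches $K$ with probability at most $(e/x)^K$. There are at most $2^{K+m_1}\le4^K$ choices of $(d_j)$. So the event considered has probability at most $(4e/x)^K$. The same holds for columns, and the lemma follows.\qed

\section{Proof of Theorem \ref{lower}}\label{plower}
Assume $m_1\le m_2$. Put $D=rm_2\ge rm/2$ and $\kappa=a^2/\max(a^2,\sigma^2)$. Suppose that we have $D'$ disjoint sets of cells, each of $\Pi$-mass $\pi\le1/(n\kappa)$. Consider the $2^{D'}$ matrices that are constant and equal to $\pm a$ on each set and vanish elsewhere, and suppose that they all have rank at most $r$.

If two of them differ on exactly one set, the Hellinger affinity between the laws of one observation is $1-\pi(1-e^{-a^2/(2\sigma^2)})\ge1-\pi\kappa\ge1-1/n$. The exponential is read as $0$ when $\sigma=0$. By Le Cam's inequality, the laws $P,P'$ of the two samples satisfy $\int\min(dP,dP')\ge\frac12(1-1/n)^{2n}\ge1/32$. Since $(w-a)^2+(w+a)^2\ge2a^2$ for all real $w$, the risk of any estimator, averaged over the signs, is at least $D'\pi a^2/32$. As $a^2/\kappa\ge s^2/2$, it suffices to arrange that
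\begin{equation}\label{mass}
D'\pi\ge\tfrac12\min\{1,\,D/(n\kappa)\}.
\end{equation}

(i) Suppose first that $n\kappa\le N$, which covers the case $n\le N$. Take $r$ disjoint bands of $\ell=\lfloor\min\{m_1/r,N/(n\kappa)\}\rfloor\ge1$ rows each, and use their intersections with the columns. Then $D'=D$ and $\pi=\ell/N$, and \eqref{mass} holds. If $n\kappa>N$ and $\sigma\ge a$, apply this case with $\sigma\sqrt{N/n}<a$ in place of $a$. As $rm\le2N$, we get the lower bound $c\sigma^2rm/n\ge cs^2rm/(2n)$.

(ii) Give mass $\pi=\min\{1/D,1/(n\kappa)\}$ to each of $D'=D-1$ cells of the first $r$ rows, and the remaining mass to the last cell of these rows. With these $D'$ single cells as the sets, \eqref{mass} holds.\qed

\section{Proof of Lemma \ref{width}}\label{pwidth}
Write $H=UV^T$ with $U\in\bR^{m_1\times r}$ and $V\in\bR^{m_2\times r}$. The vector $x=(\langle H,Z_i\rangle)_{i\le n}$ is a homogeneous quadratic function of the $rm$ entries of $(U,V)$. So $x^{\otimes k}$ is a homogeneous polynomial of degree $2k$ in these entries, with coefficients in $(\bR^n)^{\otimes k}$. Hence the tensors $x^{\otimes k}$ span a space of dimension
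\[
d\le\binom{rm+2k-1}{2k}\le8^k .
\]
Let $S_1,\dots,S_d$ be an orthonormal basis of this space. It consists of real symmetric tensors.

Let $\gamma'$ be an independent copy of $\gamma$ and put $g=(\gamma+\mathrm i\gamma')/\sqrt2$. We extend scalar products bilinearly. For multi-indices $\alpha,\beta$ we have $\bE g^\alpha\bar g^\beta=\alpha!\,\one\{\alpha=\beta\}$. So a real symmetric tensor $S$ of order $k$ satisfies
\[
\bE|\langle S,g^{\otimes k}\rangle|^2=\sum_{|\alpha|=k}\Big(\frac{k!}{\alpha!}\Big)^2\alpha!\,S_\alpha^2=k!\,\langle S,S\rangle .
\]
If $x$ is as above and has Euclidean norm at most $1$, the Cauchy--Schwarz inequality gives
\[
\langle x,\gamma\rangle^{2k}\le2^k|\langle x^{\otimes k},g^{\otimes k}\rangle|^2\le2^k\sum_{l\le d}|\langle S_l,g^{\otimes k}\rangle|^2 .
\]
The right-hand side does not depend on $x$. Thus $\bE\Lambda^{2k}\le2^kd\,k!\le(16k)^k$. For Rademacher variables, condition on the signs of the $\gamma_i$ and apply Jensen's inequality. This costs a factor $\sqrt{\pi/2}\le3/2$.\qed

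\section{Proof of Lemma \ref{scale}}\label{pscale}
\textbf{Step 1: a fixed scale.} We show that for every dyadic $b$,
\begin{equation}\label{fixed}
\bP\big(\|F_{r,b}-A_0\|_{\hP}>17\,b\epsilon_r\big)\le(Cs/b)^{8m}.
\end{equation}
We may assume that $b/s$ is larger than a numerical constant, and we condition on the design. Since $A_0\in\cA(r,b)$, there is $F\in\mathcal N$ with $\|F-A_0\|_{\hP}\le\delta$. As $\Psi$ is antisymmetric, two admissible matrices are at distance less than $16\delta$. So it suffices to bound the probability that $F$ is not admissible.

Fix $G\in\mathcal N$ with $\|G-F\|_{\hP}\ge16\delta$, and put $u=n_1\|G-F\|_{\hP}^2/(32b^2)$. The argument of $\phi$ in $\Psi(F,G)$ is $\mu_i+\eta_i$, where
\[
\mu_i=\frac{\langle G-F,X_i\rangle\langle A_0-\frac12(F+G),X_i\rangle}{8b^2},\qquad\eta_i=\frac{\langle G-F,X_i\rangle\,\xi_i}{8b^2}.
\]
We have $|\mu_i|\le1/2$, $\sum_i\bE\eta_i^2\le us^2/(2b^2)$, and
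\[
\sum_i\mu_i\le\frac{n_1}{8b^2}\Big(\delta\|G-F\|_{\hP}-\tfrac12\|G-F\|_{\hP}^2\Big)\le-u .
\]
Let $\zeta_i=\phi(\mu_i+\eta_i)-\mu_i$. This variable lies between $0$ and $\eta_i$, is at most $2$, and equals $\eta_i$ when $|\eta_i|\le1/2$. Hence $|\zeta_i-\eta_i|\le2\eta_i^2$ and $\bE\zeta_i\le2\bE\eta_i^2$. For $\lambda>0$ it follows that
\[
\bE e^{\lambda\zeta_i}\le1+\lambda\bE\zeta_i+\frac{e^{2\lambda}-1-2\lambda}4\,\bE\zeta_i^2\le1+e^{2\lambda}\bE\eta_i^2 .
\]
With $e^\lambda=b/s$ we obtain
\[
\bP\big(\Psi(F,G)\ge0\big)\le\bP\Big(\sum_i\zeta_i\ge u\Big)\le(s/b)^ue^{u/2}\le(2s/b)^u .
\]

Sudakov's inequality \cite[Theorem 3.18]{LT} states that a finite $\delta$-separated subset $S$ of a Euclidean space satisfies $\delta\sqrt{\log|S|}\le C\,\bE\max_{x\in S}\langle x,\gamma\rangle$. Apply it to the vectors $n_1^{-1/2}(\langle G-F,X_i\rangle)_i$, and use Lemma \ref{width} with rank $2r$. For each integer $t\ge16$, at most $\exp(Ct^2rm)$ matrices $G\in\mathcal N$ satisfy $t\delta\le\|G-F\|_{\hP}<(t+1)\delta$. For these, $u\ge t^2rm/32$. So $F$ fails to be admissible with probability at most
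\[
\sum_{t\ge16}(Cs/b)^{t^2rm/32}\le2(Cs/b)^{8m},
\]
provided that $Cs/b\le1/2$. This proves \eqref{fixed}.

\smallskip\noindent\textbf{Step 2: the selected scale.} Let $\beta$ be the smallest dyadic number $\beta\ge s$ such that $\|F_{r,b}-A_0\|_{\hP}\le17b\epsilon_r$ for all dyadic $b\ge\beta$. Summing \eqref{fixed} over dyadic $b>xs/2$ gives
\begin{equation}\label{beta}
\bP(\beta>xs)\le(C/x)^{8m},\qquad x\ge2 .
\end{equation}
In particular, $\beta$ is almost surely finite. By the triangle inequality, $\hat b\le\beta$. Summing the increments from $\hat b$ to $\beta$ gives $\|F_r-F_{r,\beta}\|_{\hP}\le51\beta\epsilon_r$. This remains true if $\hat b=0$, since $\|F_{r,b}\|_{\hP}\le b\to0$. Thus
\begin{equation}\label{insample}
\|F_r-A_0\|_{\hP}\le68\beta\epsilon_r,\qquad\|F_r\|_{\sup}\le\beta .
\end{equation}

\noindent\textbf{Step 3: from $\hP$ to $\Pi$.} Let $x\ge2$, $k=4rm$ and $\rho=x\sqrt{k/n_1}=2x\epsilon_r$. Put
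\[
\mathcal H=\{H\in\cA(2r,1):\|H\|_\Pi\le\rho\},\qquad D=\sup_{H\in\mathcal H}\big|\|H\|_{\hP}^2-\|H\|_\Pi^2\big|\le1 .
\]
Let $\varepsilon_i$ be independent Rademacher variables. By the contraction principle \cite[Theorem 4.12]{LT}, applying a $1$-Lipschitz function vanishing at $0$ to each coordinate at most doubles the $L^{2k}$ norm of the supremum of the absolute value of a Rademacher process. We use symmetrization, then this principle for $w\mapsto w^2/2$ on $[-1,1]$, and then Lemma \ref{width} given the design:
\[
\|D\|_{L^{2k}}\le8\,\bigg\|\sup_{H\in\mathcal H}\Big|\frac1{n_1}\sum_{i\le n_1}\varepsilon_i\langle H,X_i\rangle\Big|\bigg\|_{L^{2k}}\le48\,\frac\rho x\,\big(\rho^2+\|D\|_{L^{2k}}\big)^{1/2}.
\]
Hence $\|D\|_{L^{2k}}\le C\rho^2/x$. As $2k\ge8m$, we get $\bP(D>\rho^2/2)\le(C/x)^{8m}$.

Suppose that $D\le\rho^2/2$ and let $\rank H\le2r$. If $\|H\|_\Pi>\rho\|H\|_{\sup}$, then $\rho H/\|H\|_\Pi\in\mathcal H$, and so $\|H\|_\Pi^2\le2\|H\|_{\hP}^2$. In all cases,
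\[
\|H\|_\Pi\le\sqrt2\,\|H\|_{\hP}+\rho\|H\|_{\sup}.
\]
Take $H=F_r-A_0$ and use \eqref{beta} and \eqref{insample}. With probability at least $1-(C/x)^{8m}$,
\[
\|F_r-A_0\|_\Pi+\epsilon_r\|F_r\|_{\sup}\le Cx^2s\epsilon_r .
\]
The lemma now follows from \eqref{tail}.\qed

\section{Proof of Lemma \ref{select}}\label{prank}
We condition on the first part of the sample. Put $R_k=\|F_k-A_0\|_\Pi$, $b_k=\|F_k\|_{\sup}$ and $\omega^2=R_r^2+(s^2+b_r^2)/h$. Note that $J/4\ge2m$, and that taking a maximum of at most $m$ variables costs a factor $m^{1/(2m)}\le2$ in $L^{2m}$.

We first bound $\Gamma_r$. Fix $l$, and write $w_i=\langle A_0-F_r,X_i\rangle$ and $d_i=\langle F_l-F_r,X_i\rangle$. The variable averaged in $T_{rl}$ is
\[
2(\xi_i+w_i)d_i-d_i^2\le2w_i^2+2\xi_id_i-d_i^2/2 .
\]
Its average over a group is therefore at most
\[
\frac2h\sum_iw_i^2+\frac2h\,\frac{(\sum_i\xi_id_i)^2}{\sum_id_i^2},
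\]
with the convention $0/0=0$. This quantity is non-negative. Conditioning on the design shows that its mean is at most $2R_r^2+2\sigma^2/h\le2\omega^2$. By Lemma \ref{median},
\begin{equation}\label{gamma}
\|\Gamma_r\|_{L^{2m}}\le33\,\omega^2 .
\end{equation}

Next, the variable averaged in $T_{kr}$ is $\langle F_r-F_k,X_i\rangle(2Y_i-\langle F_k+F_r,X_i\rangle)$. Its mean is $R_k^2-R_r^2$ and its variance is at most $(R_k+R_r)^2(2s+b_k+b_r)^2$. By Lemma \ref{median}, there is a variable $Z\ge0$ with $\|Z^2\|_{L^{2m}}\le16$ such that
\begin{equation}\label{compare}
R_k^2-R_r^2\le T_{kr}+Z\,(R_k+R_r)\,\frac{2s+b_k+b_r}{\sqrt h}\qquad\text{for all }k .
\end{equation}
Since $T_{kk}=0$ and $\Gamma_{\hat k}\le\Gamma_r$, each of $T_{\hat kr}$, $b_{\hat k}^2/h$ and $b_r^2/h$ is at most $\Gamma_r$. Solving \eqref{compare} for $k=\hat k$ gives
\[
R_{\hat k}\le R_r+\sqrt{\Gamma_r}+2Z\big(s/\sqrt h+\sqrt{\Gamma_r}\big).
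\]
By \eqref{gamma} and the Cauchy--Schwarz inequality, $\|R_{\hat k}\|_{L^m}\le C\omega$.\qed

\begin{thebibliography}{99}\small
\bibitem{Bar} A. Barvinok. Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits. \emph{Found. Comput. Math.} 2, 2002.
\bibitem{Bir} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 2006.
\bibitem{FO} U. Feige and E. Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms} 27, 2005.
\bibitem{FKS} J. Friedman, J. Kahn and E. Szemer\'edi. On the second eigenvalue in random regular graphs. \emph{Proc. STOC}, 1989.
\bibitem{GK} S. Ga\"iffas and O. Klopp. High dimensional matrix estimation with unknown variance of the noise. arXiv:1112.3055.
\bibitem{JSS} V. Jain, A. Sah and M. Sawhney. Optimal and algorithmic norm regularization of random matrices. arXiv:2012.00175.
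\bibitem{KMO} R. Keshavan, A. Montanari and S. Oh. Matrix completion from noisy entries. \emph{J. Mach. Learn. Res.} 11, 2010.
\bibitem{K14} O. Klopp. Noisy low-rank matrix completion with general sampling distribution. \emph{Bernoulli} 20, 2014.
\bibitem{K15} O. Klopp. Matrix completion by singular value thresholding: sharp bounds. \emph{Electron. J. Stat.} 9, 2015.
\bibitem{KLT} V. Koltchinskii, K. Lounici and A. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.} 39, 2011.
\bibitem{LRZZ} M. Law, Y. Ritov, R. Zhang and Z. Zhu. Rank-constrained least-squares: prediction and inference. Preprint, 2021.
\bibitem{LLV} C. Le, E. Levina and R. Vershynin. Concentration and regularization of random graphs. arXiv:1506.00669.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Lep} O. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 1990.
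\bibitem{LN} Y. Li and M. Neykov. Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.
\bibitem{LW} D. Liu and H. Weng. Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.
\bibitem{LM} G. Lugosi and S. Mendelson. Risk minimization by median-of-means tournaments. \emph{J. Eur. Math. Soc.} 22, 2020.
\bibitem{MA} T. T. Mai and P. Alquier. A Bayesian approach for noisy matrix completion: optimal rate under general sampling distribution. \emph{Electron. J. Stat.} 9, 2015.
\bibitem{Min} S. Minsker. Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. \emph{Ann. Statist.} 46, 2018.
\bibitem{Nem} A. Nemirovski. Topics in non-parametric statistics. In \emph{Lecture Notes in Math.} 1738, Springer, 2000.
\bibitem{RV} E. Rebrova and R. Vershynin. Norms of random matrices: local and global problems. \emph{Adv. Math.} 324, 2018.
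\bibitem{YM} Y. Yang and C. Ma. Optimal tuning-free convex relaxation for noisy matrix completion. arXiv:2207.05802.
\bibitem{ZK} Y. Zhang and J. Kileel. Covering number of real algebraic varieties and beyond: improved bounds and applications. arXiv:2311.05116.
\end{thebibliography}
\end{document}
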